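\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ul}{\underline}
\let\bar=\overline
\DeclareMathOperator{\Sol}{\mathsf{Sol}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Point}[equation]{}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\begin{document}
\title{Solomon algebras of complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathas and Orellana constructed an analogue of the Solomon descent algebra
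for the groups $G(r,1,n)$. We extend their algebra, with explicit structure
constants, to every group $G(r,p,n)$. We then determine all complex
reflection groups in which the sums of the minimal length coset
representatives, for some generating set of reflections, multiply as they do
in the theorems of Solomon and of Mathas and Orellana. The irreducible
examples are the real groups and the groups $G(r,p,n)$ such that
$\gcd(p,r/p)=1$ and either $p\le2$ or $n=2$. Finally, we show that in rank at
least two Solomon's homomorphism to the character ring exists only for
Coxeter systems.
\end{abstract}
\maketitle

\section{Introduction}

Solomon~\cite{Sol} discovered that, in the group ring of a finite Coxeter
group, the sums of the minimal length coset representatives of the standard
parabolic subgroups span a subring, and that this subring maps
homomorphically to the character ring. This paper asks how much of his
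theorem survives for complex reflection groups. We construct an algebra of
coset sums for every imprimitive group, and we determine exactly when minimal
length representatives can be used.

The generalizations of Solomon's theorem that we know of concern wreath
products or Coxeter groups. The algebras of Mantaci and Reutenauer~\cite{MR},
studied further by Baumann and Hohlweg~\cite{BH} and by Hsiao~\cite{Hsiao},
belong to wreath products with a symmetric group. Bonnaf\'e and
Hohlweg~\cite{BoH} keep the Coxeter length function and enlarge the family of
reflection subgroups. The work closest to ours is that of Mathas and
Orellana~\cite{MO}. They generate $G(r,1,n)$ by $n$ diagonal reflections and
the simple transpositions. They show that each coset of a subgroup $H$
generated by some of these reflections has a unique shortest element. Their
main theorem, \cite[Theorem~6.7]{MO}, expresses a product $E_HE_K$ of the
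resulting coset sums as an explicit linear combination of sums $E_L$ with
$L\subseteq H$.

Our first result, Theorem~\ref{Grpn}, extends this multiplication rule to
$G(r,p,n)$ for all $r$, $p$ and $n$. The algebra that we obtain is that
of~\cite{MO} when $p=1$. It contains a sum of coset representatives for each
parabolic subgroup, up to conjugacy in $G(r,1,n)$, and its structure
constants are given by a closed formula.

For $p>1$ these representatives are not defined by a length function, and in
general this cannot be repaired by a better choice of generators. Call a
generating set a \textit{Solomon system} if it has the two properties just
recalled: shortest coset representatives are unique, and $E_HE_K$ is a linear
combination of the $E_L$ with $L\subseteq H$ (Definition~\ref{system}). Our
main result, Theorem~\ref{main}, says that an irreducible complex reflection
group has a Solomon system of reflections if and only if it is real or it is
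\[G(r,p,n),\quad\text{where $\gcd(p,r/p)=1$ and either $p\le2$ or $n=2$.}\]
So the theorem of Mathas and Orellana holds in its original form for two
further families of groups, and for no non-real exceptional group. No bound
is placed on the number of generating reflections. We also prove a converse
to the second half of Solomon's theorem: for an irreducible group of rank at
least two, the map $E_H\mapsto\Ind_H^G1$ is a homomorphism only when the
generators form a Coxeter system (Theorem~\ref{hom}). Mathas and Orellana had
observed that there is no such homomorphism for their algebra of $G(2,1,2)$.

The existence statements are proved by adapting the calculation
in~\cite[\S6]{MO}. The converse is geometric. We read products of coset sums
as counting projections in the Cayley graph, an idea which for Coxeter groups
goes back to Tits' appendix to~\cite{Sol} and to Bidigare; see~\cite{Brown}.
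The key point is that these counts are extremal at the identity. As a result,
identities in the group algebra force the Cayley graph to have walls, and
force the standard subgroups to be convex. Graphs with walls of this kind are
the paraclique graphs of Ciobanu and Genevois~\cite{CG}, and our terminology
is close to that of~\cite{CG,Gen}.

Section~2 contains the definitions. Sections~3 and~4 construct the algebras,
first for wreath products over an arbitrary Coxeter group and then for
$G(r,p,n)$. Section~5 derives the wall structure from the multiplication
rule, and section~6 applies it to reflections of order greater than two. The
classification is completed in section~7, which ends with the questions that
we leave open.

\section{Length functions and Solomon systems}

Let $G$ be a finite group and let $\Pi$ be a set of non-trivial subgroups
which together generate $G$. The \textbf{length} $\ell(g)$ of $g\in G$ is the
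least $k$ such that $g$ is a product of $k$ elements of
$\bigcup_{P\in\Pi}P$. A \textbf{standard subgroup} is a subgroup generated by
a subset of $\Pi$. For $X\subseteq G$ let $\ul X=\sum_{x\in X}x$. Throughout,
$R$ is a non-zero commutative ring and $[m]=\{1,\dots,m\}$.

\begin{Defn}\label{system}
The pair $(G,\Pi)$ is a \textbf{Solomon system} if the following hold for all
standard subgroups $H$ and $K$.
\begin{enumerate}
\item[(S1)] Each coset $Hg$ has a unique element of minimal length. Let
$\E_H$ be the set of these elements and put $E_H=\ul{\E_H}$.
\item[(S2)] $E_HE_K\in\sum_{L}\Q E_L$, where $L$ runs over the standard
subgroups contained in $H$.
\end{enumerate}
It is a Solomon system \textbf{of reflections} if $G$ is a complex reflection
group and each $P\in\Pi$ is generated by a single reflection.
\end{Defn}

\begin{Remark}\label{lengths}
For us every non-trivial power of a generating reflection is one letter,
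whereas in~\cite{MO} its $k$th power is $k$ letters. The two lengths agree
when the generators have order two. Proposition~\ref{reps} shows that they
select the same coset representatives in the situation of~\cite{MO}.
\end{Remark}

Let $C_r$ be the group of complex $r$th roots of unity. If $p$ divides $r$
then $G(r,p,n)$ is the group of $n\times n$ monomial matrices whose non-zero
entries lie in $C_r$ and have product in $C_{r/p}$. Its reflections are the
diagonal ones, of order dividing $r/p$, and the non-diagonal ones, which have
order two and lie in $G(r,r,n)$. We use the following parts of the
Shephard--Todd classification.

\begin{Point}[\cite{ST,LT}]\label{ST}
Let $G$ be an irreducible complex reflection group of rank $n\ge2$. Its
centre $Z(G)$ is a cyclic group of scalars. Either $G=G(r,p,n)$ with $r\ge2$,
or $G$ is primitive and all of its abelian normal subgroups are central.
\begin{enumerate}
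\item[(a)] If $n=2$ and $G$ is generated by reflections of order greater than
two then $G$ is one of $G_4,G_5,G_8,G_{10},G_{16},G_{18},G_{20}$, and
$|Z(G)|$ is even. Of these, only $G_8$ and $G_{10}$ contain reflections of
even order. The group $G_8$ has order $96$, and its reflections of order
greater than two generate conjugate subgroups of order $4$. The group
$G_{10}$ has order $288$, its centre has order $12$, and its reflections have
order at most $4$.
\item[(b)] If $n=2$ and $G$ contains a reflection of order two and one of
larger order then $|Z(G)|\ge3$.
\item[(c)] If $G$ is primitive, not real, and generated by reflections of
order two, then either $|Z(G)|\ge4$ or $G$ is $G_{12}$, $G_{24}$ or $G_{33}$.
These three groups have orders $48$, $336$ and $51840$, and their reflections
form a single conjugacy class, of size $12$, $21$ and $45$ respectively.
\end{enumerate}
\end{Point}

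\section{The Solomon algebra of a wreath product}

Let $(W,S)$ be a finite Coxeter system. For $J\subseteq S$ let $\D_J$ be the
set of minimal length representatives of the cosets $W_Jw$. Put
$D_J=\ul{\D_J}$ and $\D_{JJ'}=\D_J\cap\D_{J'}^{-1}$.

\begin{Point}[\cite{Sol}, {\cite[\S2]{BBHT}}]\label{Cox}
The elements $D_J$ are linearly independent in $RW$. Fix $J,J'\subseteq S$,
and for $x\in\D_{JJ'}$ let $D_x$ be the sum of the elements of
$\D_J\cap xW_{J'}$. Then
\[W_J\cap xW_{J'}x^{-1}=W_{J\cap xJ'x^{-1}},\qquad
D_xD_{J'}=D_{J\cap xJ'x^{-1}},\qquad D_J=\sum_{x\in\D_{JJ'}}D_x.\]
\end{Point}

Let $\Omega$ be a finite $W$-set and let $T=\prod_{i\in\Omega}P_i$ be a
direct product of non-trivial finite groups, on which $W$ acts so that
$wP_iw^{-1}=P_{w(i)}$. In this section $G=T\rtimes W$ and
$\Pi=\{\langle s\rangle:s\in S\}\cup\{P_i:i\in\Omega\}$. For
$I\subseteq\Omega$ write $T_I=\prod_{i\in I}P_i$, $F_I=\ul{T_I}$ and
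$\bar I=\Omega\setminus I$. The standard subgroups are the groups $T_IW_J$,
where $J\subseteq S$ and $I$ is $W_J$-stable.

\begin{Prop}\label{reps}
Condition \textup{(S1)} holds, and $\E_H=T_{\bar I}\D_J$ for $H=T_IW_J$.
\end{Prop}

\begin{proof}
In any word the letters from $T$ can be moved to the left without changing
their number. Hence $\ell(tw)=|\supp t|+\ell(w)$, for $t\in T$ and $w\in W$.
For $v\in W_J$, the elements of $Htw$ with image $vw$ in $W$ form the set
$T_I(vtv^{-1})vw$. Exactly one of them lies in $T_{\bar I}vw$. It is strictly
shorter than the others and, as $I$ is $v$-stable, it has length
$|\supp t\setminus I|+\ell(vw)$. This is least precisely when $vw\in\D_J$.
\end{proof}

\begin{Thm}\label{wreath}
The elements $E_H$ are linearly independent in $RG$. If $H=T_IW_J$ and
$K=T_{I'}W_{J'}$ are standard subgroups then
\[E_HE_K=\sum_{x\in\D_{JJ'}}|T_{\bar I\cap x\bar{I'}}|\,E_{H\cap xKx^{-1}}.\]
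In particular, $(G,\Pi)$ is a Solomon system.
\end{Thm}

\begin{proof}
We have $E_H=F_{\bar I}D_J$. The $F_I$ are linearly independent, because an
element with support $I$ occurs in $F_{I'}$ only when $I\subseteq I'$. As
$RG=RT\otimes RW$, the first claim follows from \ref{Cox}.

Every element of $xW_{J'}$ maps $\bar{I'}$ to $x\bar{I'}$, so
$D_xF_{\bar{I'}}=F_{x\bar{I'}}D_x$. Therefore, by \ref{Cox},
\[E_HE_K=\sum_xF_{\bar I}F_{x\bar{I'}}D_xD_{J'}
=\sum_x|T_{\bar I\cap x\bar{I'}}|\,F_{\bar{I\cap xI'}}\,D_{J\cap xJ'x^{-1}}.\]
Finally, $H\cap xKx^{-1}$ is the standard subgroup
$T_{I\cap xI'}W_{J\cap xJ'x^{-1}}$.
\end{proof}

Taking $\Omega=\emptyset$ gives Solomon's formula. Taking $W=\Sym_n$,
$\Omega=[n]$ and $P_i=C_r$ gives \cite[Theorem~6.7]{MO}. The structure
constants are polynomials in the orders $|P_i|$, so the argument of
\cite[\S7]{MO} deforms the algebra, with one parameter for each $W$-orbit
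on~$\Omega$.

\begin{Cor}\label{exist}
If $\gcd(p,r/p)=1$, and $p\le2$ or $n=2$, then $G(r,p,n)$ has a Solomon
system of reflections.
\end{Cor}

\begin{proof}
We have $G(r,p,n)=C_{r/p}^{\,n}\rtimes G(p,p,n)$, and $G(p,p,n)$ is a Coxeter
group of type $A_{n-1}$, $D_n$ or $I_2(p)$ which permutes the $n$ factors.
Apply Theorem~\ref{wreath}, with $\Omega=\emptyset$ if $r=p$.
\end{proof}

\section{The cyclotomic Solomon algebra of type $G(r,p,n)$}

Now let $G=G(r,p,n)$, where $r$ and $p$ are arbitrary and $n\ge2$. Write
$r=ab$, where $a$ is the largest divisor of $r$ which is prime to $p$. Then
$p$ divides $b$, and $b=p$ if and only if $\gcd(p,r/p)=1$. If $V_0$ is the
group of diagonal matrices in $G(b,p,n)$ then
\[G=V_0\rtimes G(a,1,n).\]
We apply the notation of section~3 to $G(a,1,n)=T\rtimes\Sym_n$, taking
$\Omega=\emptyset$ if $a=1$.

Let $v_j$ be the diagonal matrix with $\exp(2\pi i/b)$ in position $j$ and
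$1$ elsewhere. For $1\le m\le n$ define
\[V_m=\langle v_1^{-1}v_j: m<j\le n\rangle,\qquad\text{so that }|V_m|=b^{n-m}.\]
Then $V_0\supseteq V_1\supseteq\dots\supseteq V_n=1$. Both $V_0$ and $V_1$
are normal in $G$, and they are equal exactly when $b=p$. The first
coordinate is used here to absorb changes in the others. A similar device
relates the descent algebras of types $B$ and $D$ in~\cite{ABN}.

For a standard subgroup $H=T_IW_J$ of $G(a,1,n)$, let $[k_H]$ be the
$W_J$-orbit of $1$. The pair $(m,H)$ is \textbf{admissible} if
$m\in\{0,1,k_H\}$, and in this case we put
\[E_{m,H}=\ul{V_m}\,E_H\in RG.\]

\begin{Prop}\label{transversals}
Let $H$ be a standard subgroup of $G(a,1,n)$ and let $k=k_H$. Then
$V_m\E_H$ is a complete set of right coset representatives
\begin{enumerate}
\item[(a)] for $H$ in $G$, if $m=0$;
\item[(b)] for the reflection subgroup $\langle G(b,p,k),H\rangle$ in $G$, if
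$m=k$;
\item[(c)] for $H$ in $G(r,b,n)$, if $m=1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Parts (a) and (c) hold because $G=V_0\rtimes G(a,1,n)$ and
$G(r,b,n)=V_1\rtimes G(a,1,n)$. For (b), let $U=V_0\cap G(b,p,k)$. Then
$V_0=U\times V_k$. Since $H$ normalizes $U$ and contains $\Sym_k$, we have
$\langle G(b,p,k),H\rangle=HU$. By (a), each element of $G$ factors uniquely
in $H\cdot U\cdot V_k\cdot\E_H$.
\end{proof}

A parabolic subgroup of $G$ is conjugate in $G(r,1,n)$ to a Young subgroup or
to a group $G(r,p,k)\times\Sym_{k_2}\times\dots\times\Sym_{k_l}$. All of
these occur in (a) or (b).

\begin{Thm}\label{Grpn}
Let $(m,H)$ and $(m',K)$ be admissible, with $H=T_IW_J$ and
$K=T_{I'}W_{J'}$. For $x\in\D_{JJ'}$ put
\[m(x)=\begin{cases}\min\{m,m'\},&\text{if }\min\{m,m'\}\le1,\\
\max\{1,|[m]\cap x[m']|\},&\text{otherwise.}\end{cases}\]
Then $(m(x),H\cap xKx^{-1})$ is admissible and
\[E_{m,H}E_{m',K}=\sum_{x\in\D_{JJ'}}\frac{|V_m|\,|V_{m'}|}{|V_{m(x)}|}\,
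|T_{\bar I\cap x\bar{I'}}|\;E_{m(x),\,H\cap xKx^{-1}}.\]
The distinct elements $E_{m,H}$ form a basis of a unital subalgebra
$\Sol(G(r,p,n))$ of $RG$.
\end{Thm}

\begin{proof}
Fix $x$ and $w\in\D_J\cap xW_{J'}$. We claim that
$V_m\cdot wV_{m'}w^{-1}=V_{m(x)}$. If $\min\{m,m'\}\le1$ then the larger of
$V_m$ and $V_{m'}$ is normal in $G$, and the claim is clear. Otherwise
$m=k_H$ and $m'=k_K$, so $w[m']=x[m']$. As $w\in\D_J$, the permutation
$w^{-1}$ is increasing on $[m]$. Hence $[m]\cap w[m']=[c]$ for some $c\ge0$,
and either $w(1)=1$ or $w(1)>m$. In both cases $v_1^{-1}v_{w(1)}\in V_m$. Now
$wV_{m'}w^{-1}$ is generated by the $v_{w(1)}^{-1}v_j$ with $j\notin w[m']$.
So $V_m\cdot wV_{m'}w^{-1}$ is generated by the $v_1^{-1}v_j$ with $j>c$,
which proves the claim. If $c\ge1$ then $[c]$ is the orbit of $1$ under
$W_J\cap xW_{J'}x^{-1}$, and this gives admissibility.

The claim shows that
\[\ul{V_m}\,D_x\,\ul{V_{m'}}=\frac{|V_m|\,|V_{m'}|}{|V_{m(x)}|}\,
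\ul{V_{m(x)}}\,D_x,\]
where the coefficient is the integer $|V_m\cap wV_{m'}w^{-1}|$. Diagonal
matrices commute, so the calculation in the proof of Theorem~\ref{wreath} now
gives the formula.

The distinct elements $\ul{V_m}$ are linearly independent because the groups
$V_m$ form a chain. Since $RG=RV_0\otimes RG(a,1,n)$, Theorem~\ref{wreath}
shows that the distinct $E_{m,H}$ are linearly independent. The identity is
$E_{n,G(a,1,n)}$.
\end{proof}

If $p=1$ then every $V_m$ is trivial and we recover the algebra of~\cite{MO}.
Suppose that $p>1$. The group $G(a,1,n)$ has $2\cdot3^{n-1}$ standard
subgroups if $a>1$, of which $2\cdot3^{n-2}$ have $k_H\ge2$. If $a=1$ these
numbers are $2^{n-1}$ and $2^{n-2}$. So the rank of $\Sol(G(r,p,n))$ is as
follows.
\[\begin{array}{c|cc}
&a>1&a=1\\\hline
\gcd(p,r/p)=1&8\cdot3^{n-2}&3\cdot2^{n-2}\\
\gcd(p,r/p)>1&14\cdot3^{n-2}&5\cdot2^{n-2}
\end{array}\]
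In the first row every basis element is the sum of a transversal of a
reflection subgroup in $G$. In the second row some are sums of transversals
in the smaller group $G(r,b,n)$.

\begin{Example}
Let $G=G(r,r,3)$ and $H=\Sym_2$. Then $E=E_{2,H}$ is the sum of $3r$ coset
representatives for the dihedral group $G(r,r,2)$. The two terms $x=1$ and
$x=(2,3)$ have $m(x)=2$ and $m(x)=1$, and so $E^2=rE+\ul G$.
\end{Example}

\section{Walls in the Cayley graph}

In this section $(G,\Pi)$ is an arbitrary Solomon system. The Cayley graph
has vertex set $G$ and distance function $\partial(x,y)=\ell(x^{-1}y)$, and
$G$ acts on it by left multiplication. Let $F=gH$ be a left coset of a
standard subgroup. By (S1), each $x\in G$ has a unique nearest point
$\pi_F(x)$ in $F$. It is the point $y\in F$ such that $y^{-1}x\in\E_H$. In
particular, $\E_H=\pi_H^{-1}(1)$. Writing $x=y\cdot y^{-1}x$, we see that
\begin{equation}\label{coeff}
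\text{the coefficient of $x$ in $E_HE_K$ is }\
\#\{F\in G/K:\pi_H\pi_F(x)=1\}.
\end{equation}

\begin{Lemma}\label{meet}
If $P\in\Pi$ and $H$ is standard then $P\subseteq H$ or $P\cap H=1$.
\end{Lemma}

\begin{proof}
If $u\in P\setminus H$ then every element of $(P\cap H)u$ has length one, and
so has minimal length in $Hu$. Now apply (S1).
\end{proof}

A \textbf{line} is a coset $gP$ with $P\in\Pi$. By Lemma~\ref{meet}, distinct
members of $\Pi$ meet trivially, so every edge lies in a unique line. The
\textbf{sectors} of a line $F$ are the fibres of $\pi_F$. The points of $F$
are mutually adjacent, so $\partial(x,f)=\partial(x,\pi_Fx)+1$ whenever
$f\in F$ and $f\ne\pi_Fx$. The next lemma is a standard property of such
projections.

\begin{Lemma}\label{parallel}
Let $F$ and $F'$ be lines such that $\pi_F$ is not constant on $F'$. Then
$\pi_F$ and $\pi_{F'}$ restrict to mutually inverse bijections between $F'$
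and $F$, and $\partial(x,\pi_Fx)$ is the same for all $x\in F'$.
\end{Lemma}

\begin{proof}
Let $x,y\in F'$ with $\pi_Fx\ne\pi_Fy$. Then
$\partial(x,\pi_Fx)+1=\partial(x,\pi_Fy)\le\partial(y,\pi_Fy)+1$. By
symmetry, $\partial(x,\pi_Fx)=\partial(y,\pi_Fy)$. So $\pi_Fx$ is strictly
closer to $x$ than to $y$, whence $\pi_{F'}\pi_Fx=x$. Such a $y$ exists for
every $x\in F'$. Thus $\pi_{F'}$ is not constant on $F$, and we may exchange
the roles of the two lines.
\end{proof}

Two lines as in Lemma~\ref{parallel} are \textbf{parallel}. Here is the first
consequence of (S2).

\begin{Prop}\label{sectors}
Parallel lines have the same sectors.
\end{Prop}

\begin{proof}
Let $P,Q\in\Pi$. By (S2) and Lemma~\ref{meet}, $E_PE_Q$ is a linear
combination of $E_P$ and $\ul G$. So the coefficient of $x$ in $E_PE_Q$ is
constant for $x\in\E_P$. In \eqref{coeff}, the lines which are not parallel
to $P$ contribute an amount which does not depend on $x$. A line $F$ which is
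parallel to $P$ is counted if and only if $\pi_F(x)=\pi_F(1)$. All of the
parallel lines are counted when $x=1$, so they are all counted for every
$x\in\E_P$. Hence the sector $\E_P$ of $P$ lies in a sector of each line
parallel to $P$. By translation, the sectors of any line refine those of any
parallel line. The result follows by symmetry.
\end{proof}

The partition of $G$ into the sectors of a line $F$ is a \textbf{wall}, and
we say that $F$ \textbf{belongs} to this wall. A wall \textbf{separates} two
points if they lie in different sectors, and it \textbf{cuts} a set if it
separates two points of that set. By Proposition~\ref{sectors}, the ends of
an edge are separated by exactly one wall, the wall of the line containing
it. We say that the edge \textbf{crosses} this wall. The next result is part
of the theory of paraclique graphs~\cite{CG}.

\begin{Cor}\label{distance}
The distance $\partial(x,y)$ is the number of walls separating $x$ and $y$. A
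path is a geodesic if and only if it crosses no wall twice.
\end{Cor}

\begin{proof}
Let $x_0,\dots,x_k$ be a geodesic and let $F$ be the line through $x_{i-1}$
and $x_i$. Then $\pi_F(x_j)=x_{i-1}$ for $j<i$ and $\pi_F(x_j)=x_i$ for
$j\ge i$. So the wall of $F$ is crossed once, and it separates $x_0$ from
$x_k$. Any path crosses every wall which separates its ends, and a wall which
is crossed exactly once does separate them. Both statements follow.
\end{proof}

The stabilizer $P'=gPg^{-1}$ of the line $F=gP$ acts simply transitively on
$F$, and it commutes with $\pi_F$. Hence two lines with the same stabilizer
are parallel, and we may write $M(P')$ for the wall of $F$. Then
$hM(P')=M(hP'h^{-1})$ for $h\in G$, and $P'$ permutes the sectors of $M(P')$
simply transitively. If $P'=\langle s\rangle$ we also write $M(s)$. Let $H$
be generated by $J\subseteq\Pi$. As $H$ is connected by the lines $hP$, with
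$h\in H$ and $P\in J$, the walls which cut $H$ are the walls $hM(P)$ of these
lines.

A second extremal argument gives the main result of this section.

\begin{Thm}\label{gate}
Let $H$ be a standard subgroup.
\begin{enumerate}
\item[(a)] $\E_H=\bigcap_P\E_P$, where $P$ runs over the members of $\Pi$
contained in $H$.
\item[(b)] $\ell(hx)=\ell(h)+\ell(x)$, for all $h\in H$ and $x\in\E_H$.
\item[(c)] Every geodesic between two points of $H$ lies in $H$.
\end{enumerate}
\end{Thm}

\begin{proof}
We begin with an observation. Suppose that an edge $(f,f')$ goes from the
sector $\Sigma$ of its wall to the sector $\Sigma'$, and that $y=\pi_H(f)$
and $y'=\pi_H(f')$ are different. Then $\partial(f,y)<\partial(f,y')$ and
$\partial(f',y')<\partial(f',y)$, so
\[\bigl(\partial(f',y)-\partial(f,y)\bigr)
+\bigl(\partial(f,y')-\partial(f',y')\bigr)\ge2.\]
Each bracket is at most $1$, so both equal $1$. Therefore,
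\[\pi_H(f)\in\Sigma\qquad\text{and}\qquad\pi_H(f')\in\Sigma'.\tag{$*$}\]

We prove (a) by induction on $|H|$. Clearly $\E_H\subseteq\bigcap\E_P$. A
geodesic from $1$ to a point of $\bigcap\E_P$ crosses none of the walls
$M(P)$ with $P\in\Pi$ and $P\subseteq H$. So it is enough to show that if
$(x,x')$ is an edge with $x\in\E_H$ and $x'\notin\E_H$, then its wall $M$ is
one of these walls. Suppose that it is not.

Let $\Sigma\ni x$ and $\Sigma'\ni x'$ be sectors of $M$, and let the line
through $x$ and $x'$ be a coset of $Q\in\Pi$. By $(*)$, we have $1\in\Sigma$
and $\pi_H(x')\in\Sigma'$. Let $\phi(z)$ be the coefficient of $z$ in
$E_HE_Q$, and let $\chi_L$ be the characteristic function of $\E_L$. If
$(z,z')$ is any edge from $\Sigma$ to $\Sigma'$ then, by \eqref{coeff},
\[\phi(z)-\phi(z')=\sum_F\bigl(\chi_H(F\cap\Sigma)-\chi_H(F\cap\Sigma')\bigr),\]
where $F$ runs over the cosets of $Q$ which belong to $M$. Call this number
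$\delta$; it does not depend on the edge. No term is negative, since by $(*)$
a negative term would give $1\in\Sigma'$. The line through $x$ and $x'$
contributes $1$. Hence $\delta>0$.

By (S2), $\phi=\sum_{L\subseteq H}c_L\chi_L$ for some $c_L\in\Q$. If
$L\ne H$ then $\chi_L(z)=\chi_L(z')$, by induction and our assumption on $M$.
Thus $\delta=c_H(\chi_H(z)-\chi_H(z'))$. Taking $(z,z')=(x,x')$ gives
$c_H=\delta$. Consequently, $z\in\E_H$ for \textit{every} edge $(z,z')$ from
$\Sigma$ to $\Sigma'$. However, $M$ cuts $H$, so some line $hP$, with
$h\in H$ and $P\subseteq H$, belongs to $M$. This line contains such an edge.
Then $z\in H\cap\E_H=\{1\}$, so $M=M(P)$. This contradiction proves (a).

Let $x\in\E_H$. If $1\ne y\in H$ then $y^{-1}x\notin\E_H$, so by (a) the
point $y$ has a neighbour in $H$ which is closer to $x$. Starting from
$h^{-1}$ and repeating this step, we reach $1$ after at least $\ell(h)$
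steps. Hence $\ell(hx)=\partial(h^{-1},x)\ge\ell(h)+\ell(x)$, which proves
(b). Finally, if $x$ lies on a geodesic between $h,h'\in H$ and $y=\pi_H(x)$,
then (b) gives
$\partial(h,h')=\partial(h,y)+2\partial(y,x)+\partial(y,h')$. So $x=y$,
proving (c).
\end{proof}

\begin{Lemma}\label{centre}
Suppose that $H$ is generated by $J\subseteq\Pi$ and that each $P\in J$ is
abelian. There is an injective homomorphism
$Z(H)\to\prod_{P\in J}P$, $z\mapsto(z_P)$, such that $z$ fixes each wall
$hM(P)$, for $h\in H$, and permutes its sectors as $hz_Ph^{-1}$ does.
\end{Lemma}

\begin{proof}
The element $z$ centralizes $P$, so it fixes $M(P)$. On the sectors it
commutes with the simply transitive abelian group $P$, so it acts as a unique
$z_P\in P$. Conjugating by $h$ gives its action on $hM(P)$. If every $z_P$ is
trivial then no wall separates $1$ from $z$, so $z=1$.
\end{proof}

\section{Reflections of order greater than two}

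Walls with three or more sectors are very rigid. Genevois proves a result of
this kind for mediangle graphs in~\cite[\S3.2]{Gen}. We do not know in
advance that our graphs are mediangle, so we use central elements instead.

Give a finite product of finite sets $X=\prod_iX_i$ the Hamming distance. An
\textbf{$i$-line} is obtained by fixing all coordinates except the $i$th.
Call $Y\subseteq X$ \textbf{full} if any two points of $Y$ are joined by a
geodesic of $X$ inside $Y$, and $Y$ contains each $i$-line that it meets in
two points.

\begin{Lemma}\label{Hamming}
Let $Y\subseteq X$ be full and let $z=(z_i)$ be a coordinatewise permutation
of $X$ with $zY=Y$. Suppose that, whenever $z_i\ne1$, the permutation $z_i$
has no fixed points and $|X_i|\ge3$. Then $Y$ is a union of $i$-lines for
every $i$ such that $z_i\ne1$.
\end{Lemma}

\begin{proof}
We first show that if $|X_j|\ge3$ then
$Y'=\{y\in\prod_{i\ne j}X_i:X_j\times\{y\}\subseteq Y\}$ is full. The
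condition on lines is inherited from $Y$. For the other condition, it is
enough to show that if $y,y'\in Y'$ are at distance at least two then a third
point of $Y'$ lies between them. Suppose not.

Choose distinct $c_1,c_2,c_3\in X_j$ and, for each $\alpha$, a geodesic in
$Y$ from $(c_\alpha,y)$ to $(c_\alpha,y')$. Let $(c_\alpha,u_\alpha)$ be its
second point and $(c_\alpha,w_\alpha)$ its penultimate point. Then $u_\alpha$
differs from $y$ in one coordinate $i_\alpha$, and $w_\alpha$ differs from
$y'$ in one coordinate $i'_\alpha$. If $\alpha\ne\beta$ then a geodesic in
$Y$ from $(c_\alpha,u_\alpha)$ to $(c_\beta,w_\beta)$ changes the $j$th
coordinate at some step. This step gives a point of $Y'$ between $u_\alpha$
and $w_\beta$. It also lies between $y$ and $y'$, so it is $y$ or $y'$. In
either case $i_\alpha=i'_\beta$. Hence $i_1=i_2'=i_3$, so $u_1=u_3$. As $Y$
is full, $u_1\in Y'$, which is a contradiction.

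We now prove the lemma by induction on the number of coordinates. We may
assume that $z\ne1$. Let $y\in Y$. The first step of a geodesic in $Y$ from
$y$ to $zy$ changes a coordinate $j$ with $z_j\ne1$. So the $j$-line through
$y$ lies in $Y$. The corresponding set $Y'$ is full, it is stable under
$(z_i)_{i\ne j}$, and it contains the image of $y$. By induction, the
$i$-line through $y$ lies in $Y$ for every other $i$ with $z_i\ne1$.
\end{proof}

\begin{Prop}\label{thick}
Let $(G,\Pi)$ be a Solomon system of reflections. Suppose that $P,Q\in\Pi$ do
not commute elementwise and that $|P|\ge3$. Then
\begin{enumerate}
\item[(a)] $Q=\langle s\rangle$ has order two;
\item[(b)] $sPs\in\Pi$, and the wall $M(Q)$ contains a line whose stabilizer
is not $Q$.
\end{enumerate}
\end{Prop}

\begin{proof}
The group $H=\langle P,Q\rangle$ is an irreducible reflection group on the
plane spanned by the roots of $P$ and $Q$. For each wall $M$ which cuts $H$
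let $X_M$ be its set of sectors. By Lemma~\ref{meet},
Corollary~\ref{distance} and Theorem~\ref{gate}(c), $H$ embeds as a full
subset of $X=\prod_MX_M$. By Lemma~\ref{centre}, $Z(H)$ embeds in $P\times Q$
and acts coordinatewise on $X$. On each $X_M$, a central element acts either
trivially or without fixed points.

(a) Suppose that $|Q|\ge3$. By \ref{ST}(a), $|Z(H)|$ is even, so $P$ or $Q$
has even order and $H$ is $G_8$ or $G_{10}$. Let $z$ generate $Z(H)$. In
$G_8$ the groups $P$ and $Q$ are conjugate, so the walls cutting $H$ form one
orbit. In $G_{10}$ we must have $Z(H)\cong P\times Q$. In both cases $z$ acts
non-trivially on every $X_M$. By Lemma~\ref{Hamming}, $H=X$. Hence
$|H|=3^i4^j$ for some $i$ and $j$. Neither $96$ nor $288$ has this form.

(b) By \ref{ST}(b) there is a central element $z\ne1$ with $z_Q=1$, and so
$z_P\ne1$. Let $\mathcal M$ be the $H$-orbit of $M(P)$. It consists of the
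walls which cut $H$ and have more than two sectors. By Lemma~\ref{Hamming},
each wall in $\mathcal M$ has a line through $1$ inside $H$. Thus
$\mathcal M=\{M(P_1),\dots,M(P_N)\}$, where $P=P_1,\dots,P_N$ are the members
of $\Pi$ in $H$ of order greater than two. These groups all have order $|P|$,
so their root lines are distinct. They commute by (a), so their root lines
are orthogonal and $N\le2$. A geodesic from $1$ to $z$ lies in $H$ and
crosses only walls in $\mathcal M$, so $z\in\langle P_1,\dots,P_N\rangle$. As
$z$ is a non-trivial scalar on the plane, $N=2$.

The group $P$ fixes $M(P_1)$ and $M(P_2)$, so $s$ must interchange them.
Hence the line $sP_2$ is parallel to $P_1$, at distance one. Let $u$ generate
$P_1$. By Lemma~\ref{parallel}, $u$ is adjacent to $su'$ for some
$u'\in P_2$. The edge $(u,su')$ crosses the same wall $M(Q)$ as the edge
$(1,s)$, so $s'=u^{-1}su'$ is a reflection of order two. Take a basis of
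roots for $P_1$ and $P_2$, so that $u=\diag(\lambda,1)$ with
$\lambda\ne\pm1$. Comparing determinants gives $u'=\diag(1,\lambda)$. Both
$s=(s_{ij})$ and $s'$ have trace zero on the plane, so
\[0=s_{11}\lambda^{-1}+s_{22}\lambda=s_{11}(\lambda^{-1}-\lambda).\]
Thus $s$ is antidiagonal. It follows that $sPs=P_2$ and that $s'=s$. So the
line $uQ$ belongs to $M(Q)$, and its stabilizer is $uQu^{-1}\ne Q$.
\end{proof}

\begin{Cor}\label{abelian}
In a Solomon system of reflections, the members of $\Pi$ of order greater
than two generate an abelian normal subgroup of $G$.\qed
\end{Cor}

\section{The classification}

We continue with a Solomon system of reflections $(G,\Pi)$. By the
\textit{reflections} of a dihedral group $\langle s,t\rangle$ we mean the
conjugates in it of $s$ and $t$. The following criterion rests on the usual
proof of Matsumoto's theorem.

\begin{Lemma}\label{Coxeter}
Let $H$ be a standard subgroup such that the members of $\Pi$ contained in
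$H$ are groups $\langle s\rangle$ of order two, for $s\in S$. Suppose that,
for all $s\ne t$ in $S$, distinct reflections of $\langle s,t\rangle$ have
distinct walls. Then $(H,S)$ is a Coxeter system and $H$ is real.
\end{Lemma}

\begin{proof}
Let $D=\langle s,t\rangle$ have order $2m$. The stabilizers of the edges of
an alternating path of length $m$ in $D$ are generated by the $m$ distinct
reflections of $D$. So this path is a geodesic, and $\ell$ restricts to the
Coxeter length on $D$.

By Theorem~\ref{gate}(c), reduced words for elements of $H$ are words in $S$.
Suppose that $g\in H$ has reduced words beginning with $s$ and with $t$, and
write $g=hx$ with $h\in D$ and $x\in\E_D$. By Theorem~\ref{gate}(b), both $s$
and $t$ shorten $h$, so $h$ is the longest element of $D$. Hence $g$ has
reduced words beginning with either side of the braid relation for $s$ and
$t$. By induction on length, any two reduced words for $g$ are related by
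braid relations. Since $\ell(sg)=\ell(g)\pm1$ by (S1), the braid relations
and the relations $s^2=1$ transform every word into a reduced word. So they
give a presentation of $H$.

The Coxeter diagram of a finite group is a forest, and distinct commuting
reflections of order two have orthogonal roots. We can therefore rescale the
roots of the elements of $S$ so that all of their inner products are real.
Hence $H$ is real.
\end{proof}

\begin{Lemma}\label{dihedral}
Let $\langle s\rangle$ and $\langle t\rangle$ be distinct members of $\Pi$ of
order two and let $D=\langle s,t\rangle$. If $s$ and $t$ commute, or are
conjugate in $N_G(D)$, then distinct reflections of $D$ have distinct walls.
\end{Lemma}

\begin{proof}
Parallel lines which meet are equal, so $M(s)\ne M(t)$. This settles the
commuting case. Otherwise, suppose that two reflections $\sigma\ne\sigma'$ of
$D$ have the same wall $M$. Each of them interchanges the two sectors of $M$,
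so the rotation $\kappa=\sigma\sigma'$ fixes both sectors. The group
$\langle\kappa\rangle$ is characteristic in $D$, and every wall which cuts
$D$ is an $N_G(D)$-translate of $M$. So $\kappa$ fixes the sectors of all of
these walls. Then no wall separates $1$ from $\kappa$, which is absurd.
\end{proof}

\begin{Thm}\label{main}
An irreducible complex reflection group $G$ has a Solomon system of
reflections if and only if $G$ is real, or $G=G(r,p,n)$ with $\gcd(p,r/p)=1$
and either $p\le2$ or $n=2$.
\end{Thm}

\begin{proof}
These groups have Solomon systems by Theorem~\ref{wreath} and
Corollary~\ref{exist}. Conversely, let $(G,\Pi)$ be a Solomon system of
reflections. The groups of rank one are the groups $G(r,1,1)$, so we assume
that the rank $n$ is at least two.

\smallskip\noindent\textit{Case 1: $G$ is primitive.}
Suppose that $G$ is not real. By Corollary~\ref{abelian}, every member of
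$\Pi$ has order two. By Lemma~\ref{centre}, the cyclic group $Z(G)$ has order
at most two. So $G$ is $G_{12}$, $G_{24}$ or $G_{33}$, by \ref{ST}(c). The
map $\sigma\mapsto M(\sigma)$ is an equivariant surjection from the single
class of reflections onto the set of walls. By Lemma~\ref{Coxeter} it is not
injective. Hence the number $N$ of walls is a proper divisor of $12$, $21$ or
$45$, respectively. Also $|G|\le2^N$, by Corollary~\ref{distance}. As
$336>2^7$ and $51840>2^{15}$, this leaves only $G=G_{12}$ and $N=6$.

In this case each reflection $\sigma$ shares its wall with exactly one other
reflection $\sigma'$. Since $\sigma$ fixes this wall, it commutes with
$\sigma'$. The rank is two, so $\sigma'=-\sigma$. Thus $-1=\sigma\sigma'$
fixes both sectors of every wall, contrary to Corollary~\ref{distance}.

\smallskip
In the remaining cases $G=G(r,p,n)$. Put $d=r/p$, and let $H$ be the standard
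subgroup generated by the non-diagonal members of $\Pi$. Then
$H\subseteq G(r,r,n)$, so $H$ contains no diagonal reflections. The other
members of $\Pi$ lie in the normal subgroup $C_d^n$, so $G=C_d^nH$.

\smallskip\noindent\textit{Case 2: $n\ge3$.}
Let $s$ and $t$ generate distinct non-diagonal members of $\Pi$. If their
images in $\Sym_n$ are different then $st$ has order two or three, so
Lemma~\ref{dihedral} applies. Otherwise, after renumbering the coordinates,
$s=s(\alpha)$ and $t=s(\beta)$, where $s(\xi)$ acts as
$\left(\begin{smallmatrix}0&\xi\\\xi^{-1}&0\end{smallmatrix}\right)$ on the
first two coordinates. Let $\gamma=\beta/\alpha$. Conjugation by
$\diag(\gamma,1,\gamma^{-1},1,\dots,1)\in G$ sends $s(\xi)$ to
$s(\gamma\xi)$. It therefore sends $s$ to $t$, and $t$ to $tst$, so
Lemma~\ref{dihedral} applies again. By Lemma~\ref{Coxeter}, $H$ is real.

The group $H$ maps onto $\Sym_n$. Choose generators of $H$ whose
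transpositions form a spanning tree on $[n]$. After conjugating by a diagonal
matrix in $G(r,1,n)$, which normalizes $G$, we may assume that they are
permutation matrices. Then $H=G(e,e,n)$ for some divisor $e$ of $r$. As $H$
is real and $n\ge3$, we have $e\le2$. Comparing matrix entries in $G=C_d^nH$
gives $r=\operatorname{lcm}(d,e)$. So either $p=1$, or $p=2$ and $d$ is odd.

\smallskip\noindent\textit{Case 3: $n=2$.}
Suppose that a prime $l$ divides both $d$ and $p$. If $l=2$ then $Z(G)$
contains the cyclic group $C_{2d}$, whereas every reflection in $G$ has order
dividing $d$. This contradicts Lemma~\ref{centre}.

So $l$ is odd. Let $A$ be the normal subgroup in Corollary~\ref{abelian}. It
is standard and consists of diagonal matrices. Since $l$ divides $|\det(G)|$,
it divides the order of some member of $\Pi$. As $A$ is normal, it follows
that $A\supseteq C_l^2$. On the other hand, $l$ divides $2p=[G:C_d^2]$, so
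$H$ contains an element of order $l$. This element lies in $C_l^2$, and so
$A\cap H\ne1$. By Theorem~\ref{gate}(c), $A\cap H$ contains an element of
length one. This is a diagonal reflection in $H$, which is impossible. Hence
$\gcd(d,p)=1$.
\end{proof}

\begin{Remark}
Theorem~\ref{main} also settles the reducible case. If $G=G'\times G''$ is a
product of reflection groups then each reflection lies in one factor, lengths
add, and $E_{H'\times H''}=E_{H'}E_{H''}$. The projection $\Q G\to\Q G'$
sends this element to a positive multiple of $E_{H'}$. So $G$ has a Solomon
system of reflections if and only if both factors do.
\end{Remark}

We finish with the second half of Solomon's theorem.

\begin{Thm}\label{hom}
Let $(G,\Pi)$ be a Solomon system of reflections, with $G$ irreducible of
rank at least two. There is an algebra homomorphism $\theta$ from
$\sum_H\Q E_H$ to the class functions on $G$, with $\theta(E_H)=\Ind_H^G1$
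for all $H$, if and only if $\Pi=\{\langle s\rangle:s\in S\}$ for a Coxeter
system $(G,S)$.
\end{Thm}

\begin{proof}
For Coxeter systems $\theta$ exists by~\cite{Sol}. Conversely, suppose that
$\theta$ exists. The coefficient of $1$ in $E_H$ is
$1=\langle\theta(E_H),1\rangle$. By linearity, for $P,Q\in\Pi$ the
coefficient of $1$ in $E_PE_Q$ is $\langle\theta(E_P)\theta(E_Q),1\rangle$,
which is the number of $P$-orbits on $G/Q$. Compare this with \eqref{coeff}
at $x=1$. From each orbit of lines not parallel to $P$ exactly one line is
counted, because $\pi_P(uF)=u\pi_P(F)$ for $u\in P$. Every line parallel to
$P$ is counted. Therefore $P$ fixes each line parallel to it, and so all
lines in a wall have the same stabilizer.

By Proposition~\ref{thick}, a member of $\Pi$ of order greater than two would
now be central, which is impossible. So all members of $\Pi$ have order two,
and Lemma~\ref{Coxeter} applies with $H=G$.
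\end{proof}

\begin{Remark}
We leave three questions open. First, our proof of Theorem~\ref{main} uses
the containment $L\subseteq H$ in (S2), although only for $K\in\Pi$. We do
not know whether it is enough to assume that the $E_H$ span a subalgebra.
Second, for generators of order greater than two, the converse is proved for
the symmetric length function of section~2, and not for the other one in
Remark~\ref{lengths}. Third, Theorem~\ref{Grpn} shows that more groups have
algebras of coset sums once the representatives need not be of minimal
length. We have not classified these.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{ABN} M.~Aguiar, N.~Bergeron and K.~Nyman,
\textit{The peak algebra and the descent algebras of types B and D},
Trans. Amer. Math. Soc. \textbf{356} (2004), 2781--2824.

\bibitem{BH} P.~Baumann and C.~Hohlweg,
\textit{A Solomon descent theory for the wreath products $G\wr\Sym_n$},
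Trans. Amer. Math. Soc. \textbf{360} (2008), 1475--1538.

\bibitem{BBHT} F.~Bergeron, N.~Bergeron, R.~B. Howlett and D.~E. Taylor,
\textit{A decomposition of the descent algebra of a finite Coxeter group},
J. Algebraic Combin. \textbf{1} (1992), 23--44.

\bibitem{BoH} C.~Bonnaf\'e and C.~Hohlweg,
\textit{Generalized descent algebras}, arXiv:math/0501099.

\bibitem{Brown} K.~S. Brown, \textit{Semigroups, rings, and Markov chains},
J. Theoret. Probab. \textbf{13} (2000), 871--938.

\bibitem{CG} L.~Ciobanu and A.~Genevois,
\textit{Contracting elements and conjugacy growth in Coxeter groups, graph
products, and further groups}, arXiv:2504.15636.

\bibitem{Gen} A.~Genevois,
\textit{Rotation groups, mediangle graphs, and periagroups: a unified point
of view on Coxeter groups and graph products of groups}, arXiv:2212.06421.

\bibitem{Hsiao} S.~K. Hsiao,
\textit{A semigroup approach to wreath-product extensions of Solomon's
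descent algebras}, Electron. J. Combin. \textbf{16} (2009), R21.

\bibitem{LT} G.~I. Lehrer and D.~E. Taylor, \textit{Unitary reflection
groups}, Cambridge University Press, 2009.

\bibitem{MR} R.~Mantaci and C.~Reutenauer,
\textit{A generalization of Solomon's algebra for hyperoctahedral groups and
other wreath products}, Comm. Algebra \textbf{23} (1995), 27--56.

\bibitem{MO} A.~Mathas and R.~C. Orellana,
\textit{Cyclotomic Solomon algebras}, Adv. Math. \textbf{219} (2008),
450--487; arXiv:0801.0874.

\bibitem{ST} G.~C. Shephard and J.~A. Todd,
\textit{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954),
274--304.

\bibitem{Sol} L.~Solomon,
\textit{A Mackey formula in the group ring of a Coxeter group}, with an
appendix by J.~Tits, J. Algebra \textbf{41} (1976), 255--268.

\end{thebibliography}
\end{document}
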